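# A short proof of the quantum duality principle for coisotropic subgroups and Poisson quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ciccoli and Gavarini showed that four Drinfeld-like functors turn the quantizations of a coisotropic subgroup of a formal Poisson group, and of the associated Poisson quotient, into quantizations of their complementary duals. We give a short proof of their theorem in full. One rescaling of a monomial basis determines one of the four functors. The other three, the relations among them and the inversion formulas follow, because a quantized coideal subalgebra determines the rest of its quadruple.

*MSC:* 17B37, 20G42. *Keywords:* quantum groups, Poisson homogeneous spaces, coisotropic subgroups.

## 1. Introduction

Poisson groups come in dual pairs $G$, $G^*$, and this duality survives quantization. By Drinfeld's quantum duality principle (QDP) [5, 7], a quantized function algebra of $G$ becomes a quantized enveloping algebra of $\mathfrak g^*$ after its augmentation ideal is divided by $\hbar$, and the construction can be reversed.

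Coisotropic subgroups come in pairs as well: to $K\subseteq G$ corresponds the subgroup $K^\perp\subseteq G^*$ with Lie algebra $\mathfrak k^\perp$. The subgroup $K$, or the Poisson quotient $G/K$, can be encoded by an ideal or by a subalgebra, either of functions or of differential operators. There are thus four objects to quantize. Ciccoli and Gavarini adapted Drinfeld's functors to each of them and obtained equivalences between quantizations of $K$ and of $K^\perp$. This is Theorem 4.1 of [3], proved in detail in [2].

Their proof begins by establishing eight orthogonality and coinvariance relations among the four new objects. It then treats their Hopf properties, their flatness, the inversion formulas and the semiclassical limits. Later work deals with other settings: projective homogeneous spaces [1], global quantizations [4] and twisted Yangians [8, Appendix A]. We know of no other proof of the formal theorem.

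In this paper flatness comes first, and for one object only. The quantized function algebra of $G/K$ is spanned by part of a monomial basis, and Drinfeld's functor rescales that basis. The result is therefore again spanned by part of a basis. This gives at once its flatness, its semiclassical limit and one inversion formula. The eight relations then need no separate verification, because they hold for the quadruple generated by any quantized coideal subalgebra.

Adapted monomials and the use of orthogonality are already in [2, 3]; Subsection 5.2 compares the two proofs. Apart from the PBW theorem and linear algebra, we quote only the QDP for the ambient quantum groups (Theorem 3.2). That result says nothing about subobjects, and it is needed even to state the theorem.

## 2. The classical setting

### 2.1. Coisotropic subgroups and Poisson quotients

Let $\Bbbk$ be a field of characteristic zero and $\mathfrak g$ a Lie bialgebra of finite dimension $n$. Let $G$ be its formal Poisson group, with function algebra $F[[G]]=U(\mathfrak g)^*$. A formal subgroup $K$ with Lie algebra $\mathfrak k$ gives four objects:
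$$
\mathfrak C(\mathfrak k)=U(\mathfrak k),\qquad \mathfrak I(\mathfrak k)=U(\mathfrak g)\,\mathfrak k,\qquad
\mathcal I(K)=\mathfrak C(\mathfrak k)^\perp,\qquad \mathcal C(K)=\mathfrak I(\mathfrak k)^\perp .
$$
Here $\mathcal I(K)$ is the ideal of $K$, and $\mathcal C(K)=F[[G]]^K$ is the function algebra of $G/K$.

The subgroup $K$ is *coisotropic* if $\mathfrak k^\perp$ is a Lie subalgebra of $\mathfrak g^*$, and then $G/K$ is a *Poisson quotient*. The subgroup $K^\perp\subseteq G^*$ with Lie algebra $\mathfrak k^\perp$ is again coisotropic and is called the *complementary dual* of $K$. We write $co\mathcal S(G)$ for the set of coisotropic subgroups of $G$.

### 2.2. Adapted monomials

Let $(H_0,A_0,L_0)$ be either of the triples
$$
\big(U(\mathfrak g),\,\mathfrak C(\mathfrak k),\,\mathfrak I(\mathfrak k)\big),\qquad \big(F[[G]],\,\mathcal C(K),\,\mathcal I(K)\big).
$$
There are finitely many elements $y_i,z_j$ of the augmentation ideal such that the ordered monomials $y^az^b$ form a basis of $H_0$ and
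$$
A_0=\operatorname{Span}(z^b),\qquad L_0=\operatorname{Span}(y^az^b\mid b\neq0). \tag{2.1}
$$
Throughout the paper, bases are topological bases and Span means closed span.

For the first triple this is the PBW theorem: take for $(y,z)$ a basis $e_1,\dots,e_n$ of $\mathfrak g$ whose last $k$ members, the $z_j$, form a basis of $\mathfrak k$.

For the second, the divided monomials $e^{(c)}=\prod_i e_i^{c_i}/c_i!$ satisfy $\Delta e^{(c)}=\sum_{c'+c''=c}e^{(c')}\otimes e^{(c'')}$. Their dual basis therefore consists of the monomials in $n$ coordinates $t_1,\dots,t_n$. Taking orthogonals gives $\mathcal C(K)=\Bbbk[[t_1,\dots,t_{n-k}]]$ and $\mathcal I(K)=(t_1,\dots,t_{n-k})$. Let the $z_j$ be $t_1,\dots,t_{n-k}$ and let the $y_i$ be the other coordinates. In this case the differentials $dy_i,dz_j$ at the identity form a basis of $\mathfrak g^*$, and the $dz_j$ form a basis of $\mathfrak k^\perp$.

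## 3. The quantum setting

### 3.1. Topological $\Bbbk[[\hbar]]$-modules

Put $R=\Bbbk[[\hbar]]$. Our modules are those isomorphic to $V[[\hbar]]=\prod_{m\ge0}V\hbar^m$ with the product topology, where $V$ is either discrete or linearly compact. The first kind are the topologically free modules, and the second kind are the products $R^E$. Continuous duality, $V[[\hbar]]^*=V^*[[\hbar]]$, exchanges the two kinds. Tensor products are completed.

For a submodule $X\subseteq M$, its *reduction* $X_0$ is its image in $M_0=M/\hbar M$. We call $X$ *flat* if it is closed and $X\cap\hbar M=\hbar X$. For flat $X$ and $x\in M$, the condition $\hbar^mx\in X$ implies $x\in X$. The Span of part of a basis is flat.

**Lemma 3.1.**

*(a) A family in $M$ which lifts a basis of $M_0$, and which tends to $0$ if $M$ is of the second kind, is a basis of $M$.*

*(b) If $X\subseteq Y\subseteq M$, with $X$ closed, $Y$ flat and $X_0=Y_0$, then $X=Y$.*

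*(c) If $X$ is flat, some isomorphism $M_0[[\hbar]]\to M$ lifting the identity maps $X_0[[\hbar]]$ onto $X$. Hence $X$ is a direct summand, $X^\perp\subseteq M^*$ is flat, $(X^\perp)_0=(X_0)^\perp$ and $X^{\perp\perp}=X$.*

*Proof.* A continuous $\Bbbk$-linear section $s:M_0\to M$ extends to an $R$-linear map $M_0[[\hbar]]\to M$. Identifying $M$ with $M_0[[\hbar]]$, this map has the form $1-\hbar T$, so it has the continuous inverse $\sum_m\hbar^mT^m$. This proves (a).

In (b) we have $Y=X+\hbar Y$. By iteration, every element of $Y$ is a sum $\sum_m\hbar^mx_m$ with $x_m\in X$, and so lies in $X$.

In (c), the map $X\to X_0$ has a continuous $\Bbbk$-linear section, and $X_0$ is a topological direct summand of $M_0$. This is clear if $M_0$ is discrete. Otherwise all these spaces are linearly compact over $\Bbbk$, and it follows by duality from the splitting of linear maps of vector spaces. So we can choose $s$ with $s(X_0)\subseteq X$. By (b), the image of $X_0[[\hbar]]$ is $X$. $\square$

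Let $H$ be a Hopf algebra of either kind. For $X\subseteq H$ put
$$
X^+=X\cap\operatorname{Ker}\epsilon,\qquad H^{co X}=\{f\in H\mid \Delta f-f\otimes1\in H\otimes X\},
$$
and let $HX$ be the closed left ideal generated by $X$.

If $X$ is flat, then by (c) the submodules $H\otimes X$ and $X\otimes H+H\otimes X$ are flat, with orthogonals $H^*\otimes X^\perp$ and $X^\perp\otimes X^\perp$. Consequently
$$
\begin{aligned}
X\text{ is a left coideal}&\iff X^\perp\text{ is a left ideal},\\
X\text{ is a coideal}&\iff X^\perp\text{ is a unital subalgebra}.
\end{aligned}\tag{3.1}
$$
For a flat unital subalgebra $A\subseteq H$ we also get
$$
(H^*)^{co A^\perp}=(HA^+)^\perp, \tag{3.2}
$$
since both sides consist of the $f$ with $\langle f,ua\rangle=\langle f,u\rangle\,\epsilon(a)$ for all $u\in H$ and $a\in A$.

### 3.2. Drinfeld's functors

A *quantization of $G$* is a pair $(U,F)$, where $U=U_\hbar(\mathfrak g)$ is a topologically free Hopf algebra whose semiclassical limit is the co-Poisson Hopf algebra $U(\mathfrak g)$, and $F=F_\hbar[[G]]=U^*$. Put $J=F^+$ and $I=J+\hbar F$. Let $\Delta^m:U\to U^{\otimes m}$ be the iterated coproduct and $\delta_m=(\mathrm{id}-\epsilon)^{\otimes m}\circ\Delta^m$. Define
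$$
U'=\{u\in U\mid \delta_m(u)\in\hbar^mU^{\otimes m}\ \ \forall\, m\geq1\},\qquad
F^\times=\sum_{m\geq0}\hbar^{-m}J^m,
$$
and let $F^\vee$ be the $\hbar$-adic completion of $F^\times$.

**Theorem 3.2** (Drinfeld [5, §7]; Gavarini [7, Remark 1.3(c), Theorem 1.6 and its proof, Proposition 2.2]).

*(i) The topology of $F$ is the $I$-adic one.*

*(ii) $(F^\vee,U')$ is a quantization of $G^*$. Its pairing agrees on $F\times U'$ with the given pairing of $F$ and $U$.*

*(iii) The isomorphism $F^\vee/\hbar F^\vee\cong U(\mathfrak g^*)$ sends the class of $\hbar^{-1}x$, for $x\in J$, to the differential at the identity of $x \bmod \hbar$.*

*(iv) Repeating the construction gives back the pair $(U,F)$: one has $(U')^\vee=U$ and $(F^\vee)'=F$.*

Since $I^m\subseteq\hbar^mF^\vee$, the inclusion $F\subseteq F^\vee$ is continuous.

### 3.3. Quantum subgroups and quantum homogeneous spaces

Fix $(U,F)$ and $K\in co\mathcal S(G)$. Following [3], a *quantization of $K$*, or of $G/K$, is an object of one of these four types:

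- (a) a flat left ideal and coideal $\mathcal I\subseteq F$ with reduction $\mathcal I(K)$;
- (b) a flat unital subalgebra and left coideal $\mathcal C\subseteq F$ with reduction $\mathcal C(K)$;
- (c) a flat left ideal and coideal $\mathfrak I\subseteq U$ with reduction $\mathfrak I(\mathfrak k)$;
- (d) a flat unital subalgebra and left coideal $\mathfrak C\subseteq U$ with reduction $\mathfrak C(\mathfrak k)$.

As in [3], subobjects are understood in the topological sense. We omit the subscript $\hbar$ used there. For $Y\in\{\mathcal I,\mathcal C,\mathfrak I,\mathfrak C\}$, let $Y_\hbar(co\mathcal S(G))$ be the category of all quantizations of that type, for all $K$, with inclusions as morphisms.

A *quadruple for $K$* is a list $(\mathcal I,\mathcal C,\mathfrak I,\mathfrak C)$ of quantizations of $K$, of types (a)–(d) in this order, such that
$$
\begin{gathered}
\mathcal I=\mathfrak C^\perp,\qquad \mathfrak C=\mathcal I^\perp,\qquad \mathfrak I=\mathcal C^\perp,\qquad \mathcal C=\mathfrak I^\perp,\\
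\mathcal I=F\mathcal C^+,\qquad \mathcal C=F^{co\,\mathcal I},\qquad \mathfrak I=U\mathfrak C^+,\qquad \mathfrak C=U^{co\,\mathfrak I}.
\end{gathered}\tag{3.3}
$$

### 3.4. One object determines all four

The next two statements treat $U$ and $F$ together. For $H=U$, the freeness argument behind the lemma appears in Enriquez and Kosmann-Schwarzbach [6, §2]. The proposition is stated, with an outline of proof, in [3, §§3.5–3.6].

**Lemma 3.3.** *Let $H$ be $F$ or $U$, and let $A\subseteq H$ be a quantization of type (b) or (d) respectively. Lift the $y_i$ of Subsection 2.2 to $H^+$ and the $z_j$ to $A^+$, keeping their names. Then the $y^az^b$ form a basis of $H$, and*
$$
A=\operatorname{Span}(z^b),\qquad HA^+=\operatorname{Span}(y^az^b\mid b\neq0).
$$
*In particular, $HA^+$ is flat with reduction $L_0$.*

*Proof.* Such lifts exist, since from any lift we may subtract its counit. When $H=F$, the monomials tend to $0$ by Theorem 3.2(i). So Lemma 3.1(a) gives the basis, and Lemma 3.1(b) with (2.1) gives $A=\operatorname{Span}(z^b)$. Hence $A^+=\operatorname{Span}(z^b\mid b\ne0)$.

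The submodule $L=\operatorname{Span}(y^az^b\mid b\ne0)$ lies in $HA^+$. Conversely, $y^az^bA^+\subseteq y^aA^+\subseteq L$ for all $a,b$, so $HA^+\subseteq L$. $\square$

**Proposition 3.4.** *Every quantization of $K$, of any type, belongs to exactly one quadruple, and this is a quadruple for $K$.*

*Proof.* By (3.3) each member determines the others, which gives uniqueness.

By Lemma 3.1(c) and (3.1), taking orthogonals exchanges type (a) with (d) and type (b) with (c), keeping $K$ fixed. For existence we may therefore start from a subalgebra $A\subseteq H$ as in Lemma 3.3.

The left ideal $L=HA^+$ is flat with reduction $L_0$. It is a coideal, because $\epsilon(L)=0$ and $\Delta(x)\in x\otimes1+H\otimes A^+$ for $x\in A^+$. Thus $A$, $L$, $A^\perp$ and $B:=L^\perp$ are quantizations of $K$ of the four types, and they satisfy the first line of (3.3).

The closed left ideal $A^\perp$ contains $B^+$, since $A=R1\oplus A^+$ and $A^+\subseteq L$. So $H^*B^+\subseteq A^\perp$. By Lemma 3.3 applied to $B$, the two sides have the same reduction, so they are equal by Lemma 3.1(b). Finally, (3.2) gives
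$$
(H^*)^{co A^\perp}=(HA^+)^\perp=B,\qquad H^{co L}=(H^*B^+)^\perp=A .
$$
This completes the second line of (3.3). $\square$

## 4. Drinfeld-like functors and the duality theorem

### 4.1. The functors and the statement

**Definition 4.1** ([3, Definition 4.1]). For quantizations of types (a)–(d) put
$$
\begin{aligned}
\mathcal I^\curlyvee&=\text{the closure in }F^\vee\text{ of }\ \textstyle\sum_{m\geq1}\hbar^{-m}J^{m-1}\mathcal I,\\
\mathcal C^\triangledown&=\text{the closure in }F^\vee\text{ of }\ R1+\textstyle\sum_{m\geq1}\hbar^{-m}(\mathcal C^+)^m,\\
\mathfrak I^{\,!}&=\big\{x\in\mathfrak I\ \big|\ \delta_m(x)\in\hbar^m\textstyle\sum_{s=1}^mU^{\otimes(s-1)}\otimes\mathfrak I\otimes U^{\otimes(m-s)}\ \ \forall\, m\geq1\big\},\\
\mathfrak C^\Lsh&=\big\{x\in\mathfrak C\ \big|\ \delta_m(x)\in\hbar^m\,U^{\otimes(m-1)}\otimes\mathfrak C\ \ \forall\, m\geq1\big\}.
\end{aligned}
$$

**Theorem 4.2** (QDP for coisotropic subgroups and Poisson quotients; Ciccoli–Gavarini).

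*(a) These constructions are equivalences of categories*
$$
\begin{aligned}
(\ )^\curlyvee&:\mathcal I_\hbar(co\mathcal S(G))\to\mathfrak I_\hbar(co\mathcal S(G^*)),&
(\ )^\triangledown&:\mathcal C_\hbar(co\mathcal S(G))\to\mathfrak C_\hbar(co\mathcal S(G^*)),\\
(\ )^{!}&:\mathfrak I_\hbar(co\mathcal S(G))\to\mathcal I_\hbar(co\mathcal S(G^*)),&
(\ )^\Lsh&:\mathfrak C_\hbar(co\mathcal S(G))\to\mathcal C_\hbar(co\mathcal S(G^*)),
\end{aligned}
$$
*and likewise with $G$ and $G^*$ exchanged. The functors $(\ )^!$ and $(\ )^\curlyvee$ are mutually inverse, and so are $(\ )^\Lsh$ and $(\ )^\triangledown$.*

*(b) If $Q=(\mathcal I,\mathcal C,\mathfrak I,\mathfrak C)$ is a quadruple for $K$ in $(U,F)$, then*
$$
DQ:=\big(\mathfrak I^{\,!},\ \mathfrak C^\Lsh,\ \mathcal I^\curlyvee,\ \mathcal C^\triangledown\big)
$$
*is a quadruple for $K^\perp$ in $(F^\vee,U')$. That is, its members are quantizations with reductions $\mathcal I(K^\perp)$, $\mathcal C(K^\perp)$, $\mathfrak I(\mathfrak k^\perp)$, $\mathfrak C(\mathfrak k^\perp)$ respectively, and they satisfy the eight relations (3.3).*

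### 4.2. Proof of the theorem

Fix a quadruple $Q$ for $K$.

**First step: two orthogonals.** We claim that
$$
\mathfrak I^{\,!}=\mathfrak I\cap U'=(\mathcal C^\triangledown)^\perp,\qquad
\mathfrak C^\Lsh=\mathfrak C\cap U'=(\mathcal I^\curlyvee)^\perp . \tag{4.1}
$$
Let $X$ be $\mathfrak I$ or $\mathfrak C$, and write the corresponding condition in Definition 4.1 as $\delta_m(x)\in\hbar^mX_m$. The coideal property gives $\Delta^m(X)\subseteq X_m$, and $\mathrm{id}-\epsilon$ preserves $X$. Hence $\delta_m(X)\subseteq X_m$. By Lemma 3.1(c), $X_m$ is a direct summand of $U^{\otimes m}$, so for $x\in X$ the condition just says $\delta_m(x)\in\hbar^mU^{\otimes m}$. This gives the first equality of each pair.

Next, $\mathcal C^\triangledown$ contains $\mathcal C$ and has a dense subset of elements of the form $\hbar^{-m}c$ with $c\in\mathcal C$. So an element of $U'$ annihilates $\mathcal C^\triangledown$ exactly when it annihilates $\mathcal C$, that is, when it lies in $\mathfrak I$. The same argument applies to $\mathcal I^\curlyvee$ and $\mathcal I^\perp=\mathfrak C$.

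**Second step: the rescaling.** Take $y_i\in J$ and $z_j\in\mathcal C^+$ as in Lemma 3.3, and put $\eta_i=\hbar^{-1}y_i$ and $\zeta_j=\hbar^{-1}z_j$. By Theorem 3.2(iii) and Subsection 2.2, these elements reduce to a basis of $\mathfrak g^*$, with the $\zeta_j$ giving a basis of the Lie subalgebra $\mathfrak k^\perp$. By PBW and Lemma 3.1(a), the $\eta^a\zeta^b$ form a basis of $F^\vee$. Hence
$$
Z:=\operatorname{Span}(\zeta^b)\subseteq F^\vee
$$
is flat with reduction $U(\mathfrak k^\perp)$. The continuous inclusion $F\subseteq F^\vee$ is diagonal in our bases:
$$
\sum_{a,b} c_{ab}\,y^az^b=\sum_{a,b}\hbar^{|a|+|b|}c_{ab}\,\eta^a\zeta^b . \tag{4.2}
$$
Since $\mathcal C=\operatorname{Span}(z^b)$ in $F$, it follows that $Z\cap F=\mathcal C$.

By definition $Z\subseteq\mathcal C^\triangledown$. Conversely, if $x\in\hbar^{-m}(\mathcal C^+)^m$, then $\hbar^mx\in\mathcal C\subseteq Z$, so $x\in Z$ by flatness. As $Z$ is closed, we conclude that
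$$
\mathcal C^\triangledown=Z,\qquad \mathcal C^\triangledown\cap F=\mathcal C. \tag{4.3}
$$
Now $\mathcal C^\triangledown$ is a unital subalgebra by its definition. It is a left coideal by (3.1), because its orthogonal $\mathfrak I\cap U'$ is a left ideal of $U'$. So $\mathcal C^\triangledown$ is a quantization of $K^\perp$ of type (d).

**Third step: the dual quadruple.** By definition, $\mathcal I^\curlyvee$ is the closed left ideal of $F^\vee$ generated by $\hbar^{-1}\mathcal I$. This set contains the $\zeta_j$. By Lemma 3.3 and (4.2), each of its elements is a convergent series in the $\eta^a\zeta^b$ with $b\neq0$. So the $\zeta_j$ generate $\mathcal I^\curlyvee$. By (4.3) they also generate the closed left ideal $F^\vee(\mathcal C^\triangledown)^+$. Hence
$$
\mathcal I^\curlyvee=F^\vee(\mathcal C^\triangledown)^+ .
$$
Proposition 3.4, applied to $(F^\vee,U')$, places $\mathcal C^\triangledown$ in a quadruple for $K^\perp$. By (3.3), that quadruple is
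$$
\big((\mathcal C^\triangledown)^\perp,\ (\mathcal I^\curlyvee)^\perp,\ \mathcal I^\curlyvee,\ \mathcal C^\triangledown\big),
$$
which equals $DQ$ by (4.1). This proves (b).

**Last step: inversion.** Apply (b) to $DQ$. By Theorem 3.2(iv),
$$
DDQ=\big((\mathcal I^\curlyvee)^!,\ (\mathcal C^\triangledown)^\Lsh,\ (\mathfrak I^{\,!})^\curlyvee,\ (\mathfrak C^\Lsh)^\triangledown\big)
$$
is a quadruple in $(U,F)$. By (4.1) for $DQ$ and by (4.3), its second member is
$$
(\mathcal C^\triangledown)^\Lsh=\mathcal C^\triangledown\cap(F^\vee)'=\mathcal C^\triangledown\cap F=\mathcal C .
$$
One member determines a quadruple, so $DDQ=Q$. This gives all four inversion formulas.

Every quantization lies in a quadruple by Proposition 3.4, and the whole argument applies equally to the pair $(F^\vee,U')$. So the maps in (a) are well defined and bijective, with the stated inverses. Each construction in Definition 4.1 preserves inclusions, so they are isomorphisms of categories. $\square$

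## 5. Effectiveness and final remarks

### 5.1. A normal form

The proof describes all eight objects at once. Let $u_{ab}$ be the basis of $U$ dual to the basis $y^az^b$ of $F$. By (4.2), the basis of $U'$ dual to $\eta^a\zeta^b$ is $\hbar^{|a|+|b|}u_{ab}$. Lemma 3.3 and orthogonality give the following table, in which each object is the Span of the indicated vectors in its own ambient algebra.

| Indices | Object for $K$ | Basis | Object for $K^\perp$ | Basis |
|---|---|---|---|---|
| $b\neq0$ | $\mathcal I$ | $y^az^b$ | $\mathcal I^\curlyvee$ | $\hbar^{-\lvert a\rvert-\lvert b\rvert}\,y^az^b$ |
| $a=0$ | $\mathcal C$ | $z^b$ | $\mathcal C^\triangledown$ | $\hbar^{-\lvert b\rvert}\,z^b$ |
| $a\neq0$ | $\mathfrak I$ | $u_{ab}$ | $\mathfrak I^{\,!}$ | $\hbar^{\lvert a\rvert+\lvert b\rvert}\,u_{ab}$ |
| $b=0$ | $\mathfrak C$ | $u_{a0}$ | $\mathfrak C^\Lsh$ | $\hbar^{\lvert a\rvert}\,u_{a0}$ |

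In particular, the $u_{a0}$ with $|a|=1$ lift a basis of $\mathfrak k$ to $\mathfrak C$ and satisfy $\hbar u_{a0}\in U'$. This is the finite-dimensional counterpart of the lifting property proved for twisted Yangians in [8, Theorem A.2].

### 5.2. Comparison with the original proof

The basis $\eta^a\zeta^b$, the descriptions of $\mathcal C^\triangledown$ and $\mathcal I^\curlyvee$ by generators, and the identities (4.1) and (4.3) are all stated in [3]. So is the remark that one inversion formula implies the others. None of these statements is quoted above without proof. The savings are the following.

*The eight relations.* In [2, Lemma 4.1] they are proved directly, before flatness is known, and the orthogonality relations adapt the pairing computation of [7, Proposition 2.2]. Here three of them are immediate, in the first and third steps. The other five come from Proposition 3.4, which either approach needs in order to attach a quadruple to a given quantization.

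*Hopf properties and flatness.* The original proof has eight Hopf properties and four flatness statements to establish, with some shortcuts by orthogonality. Here only $\mathcal C^\triangledown$ is examined, and no coproduct in $F^\vee$ or $U'$ is computed in Section 4.

*The description of $\mathcal C^\triangledown$.* We never reorder a product of the $\zeta_j$, nor check that $Z$ is closed under multiplication. It is enough that $Z$ is flat and contains $\mathcal C$.
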